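\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\dep}{depth}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\low}{low}
\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bi}{\mathbf i}
\newcommand{\du}{\circledast}
\renewcommand{\geq}{\geqslant}
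\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Optimal faithfulness of covers]{Optimal faithfulness for covers of Khovanov arc algebras and cyclotomic Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how faithful each block of a diagrammatic Cherednik algebra is as a cover of the corresponding cyclotomic quiver Hecke algebra, in every level and every characteristic. For the Khovanov arc algebras we also find the optimal range for each individual standard module.
\end{abstract}

\maketitle

\section{Introduction}

The Khovanov arc algebra $H^m_n$ has a quasi-hereditary cover, the extended arc algebra $K^m_n$. Following Rouquier \cite{Rou08}, a cover is called $i$-faithful if its Schur functor preserves $\Ext^j$ between standard-filtered modules for all $j\leq i$. Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel \cite[Theorem A]{BDDHMS} proved that $K^m_n$ is $(|n-m|-1)$-faithful. They compared this with the theorem of Hemmer and Nakano \cite{HN04}, by which the $q$-Schur algebra in quantum characteristic $e$ is $(e-3)$-faithful.

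Both covers belong to Webster's family of diagrammatic Cherednik algebras \cite{Web17}. Up to Morita equivalence, this family also contains the cyclotomic $q$-Schur algebras of \cite{DJM98} and, over $\mathbb C$, the categories $\mathcal O$ of cyclotomic rational Cherednik algebras. We show that the two theorems are cases of one formula, which is valid and optimal for every block in the family.

Let $\Bbbk$ be any field and $e\in\{2,3,\dots\}\cup\{\infty\}$. Put $I=\ZZ/e\ZZ$, with $I=\ZZ$ if $e=\infty$. Fix a charge $\kappa\in I^\ell$ and set $\Lambda=\Lambda_{\kappa_1}+\dots+\Lambda_{\kappa_\ell}$. If $\beta$ is the residue content of an $\ell$-multipartition, we write $\cH_\beta$ for the cyclotomic quiver Hecke algebra attached to $\Lambda$ and $\beta$. These algebras include the blocks of Ariki--Koike algebras and of their degenerate versions \cite{BK09}. Each weighting $\theta\in\mathbb R^\ell$ provides a quasi-hereditary algebra $\cA_\beta=\cA^\theta_\beta$ and a Schur functor $f$ from $\cA_\beta$-modules to $\cH_\beta$-modules.

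For $J\subseteq I$, let $s_J$ be the least of the following numbers, or $\infty$ if there are none:
\begin{itemize}
\item the integers $t\geq0$ such that $\kappa_{l'}=\kappa_l+t$ and $\kappa_l,\kappa_l+1,\dots,\kappa_l+t\in J$ for some $l\neq l'$;
\item the number $e-2$, provided that $J=I$.
\end{itemize}
Let $\Lambda-\beta^+$ be the dominant weight in the Weyl group orbit of $\Lambda-\beta$, and set
$$s(\beta)=s_{\supp\beta^+}.$$

\begin{thmA}
Let $s=s(\beta)$. For every $\cA_\beta$-module $X$ and every standard-filtered $\cA_\beta$-module $M$, the map
$$\Ext^j_{\cA_\beta}(X,M)\longrightarrow\Ext^j_{\cH_\beta}(fX,fM)$$
is bijective for $0\leq j<s$. If $s<\infty$, then for $j=s$ it is always injective, and it fails to be surjective for some projective $X$ and some standard $M$. Thus $\cA_\beta$ is an $(s-1)$-faithful cover of $\cH_\beta$ and is not $s$-faithful. Its dominant dimension is $2s+2$.
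\end{thmA}

In particular, the answer depends neither on the field nor on the weighting. For $\ell=1$ and $\beta^+\neq0$ we have $s=e-2$, which is the Hemmer--Nakano bound. The arc algebras with $m\leq n$ arise for $e=\infty$ and $\kappa=(m,n)$, with $\beta$ the content of the bipartition $((n^m),\varnothing)$; see \cite{BS11,HM15}. Here $\beta^+=\beta$ has support $\{1,\dots,m+n-1\}$, so $s=n-m$. Theorem A also gives a Hemmer--Nakano theorem in every level: multiplicities in cell filtrations are well defined if $e\geq4$ and no two entries of $\kappa$ are equal or adjacent (Corollary \ref{HN}).

For the arc algebras we can be more precise. Their standard modules are labelled by sequences $\la$ of $m$ symbols $\wedge$ and $n$ symbols $\vee$. For each $\wedge$ in $\la$, count the symbols $\vee$ to its left and subtract the number of symbols $\wedge$ to its left. Let $u(\la)\geq0$ be the largest of these differences.

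\begin{thmB}
Let $1\leq m\leq n$ and put $r(\la)=\max\{n-m,\ 2(n-m)+1-u(\la)\}$. The map
$$\Ext^j_{K^m_n}(X,\Delta(\la))\longrightarrow\Ext^j_{H^m_n}(fX,f\Delta(\la))$$
is bijective for all $X$ and all $0\leq j<r(\la)$. For $j=r(\la)$ it fails to be surjective for some projective $X$.
\end{thmB}

So the range in \cite{BDDHMS} is optimal for $\Delta(\la)$ exactly when $u(\la)>n-m$. For the other weights it can be extended, up to $j=2(n-m)$.

In level one, Theorem A is known for ($q$-)Schur algebras \cite{KN01,HN04,Don07,FK11,FHK21}. In higher level, $0$-faithfulness under conditions on the parameters, and $1$-faithfulness after deformation, were studied in \cite{Rou08,RSVV16,Los16,Web17}. Lai, Nakano and Xiang \cite[Section 1.1]{LNX26} recently suggested $1$-faithful covers of non-semisimple cyclotomic Hecke algebras as a future application of their methods. We know of no earlier determination of the exact degree in arbitrary level.

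Our proof uses several existing ideas. The link between faithfulness and dominant dimension is due to Fang and Koenig \cite{FK11}, and the derived invariance of the latter to Fang, Hu and Koenig \cite{FHK21}. Biadjoint functors are applied to questions of faithfulness in \cite{Los16,BDDHMS}. The product in Section 6 is modelled on Webster's standardisation functors \cite{Web17b}; see also \cite{BSp19}. The main new step is Proposition \ref{lower}. There we move induction functors from one factor of this product to the other, gaining one cohomological degree with each move.

\medskip
\noindent\textbf{Structure of the paper.} Section 2 reduces faithfulness to the computation of a depth. Sections 3 and 4 set up the combinatorics and the algebras. We bound the depth from below in level one in Section 5, and in higher level in Section 6. Section 7 gives the matching upper bound and proves Theorem A. Section 8 proves Theorem B and depends only on Section 2.

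\section{Background: Schur functors and depth}

All modules are finite dimensional, and we refer to \cite[Appendix]{Don98} for quasi-hereditary algebras. In this section $A$ is a split quasi-hereditary algebra with a duality $\du$ fixing the simple modules. We write $\nabla(\la)=\Delta(\la)^\du$, and $T$ for the sum of the indecomposable tilting modules. Fix a projective module $Q\cong Q^\du$, and put
$$B=\End_A(Q)^{\rm op},\qquad f=\Hom_A(Q,-),\qquad \cS=\{M: fM=0\}.$$
We define
$$\dep M=\inf\{j:\Ext^j_A(L,M)\neq0\text{ for some simple }L\in\cS\}.$$
This is the number of initial terms of the minimal injective resolution of $M$ that lie in $\add Q$. An exact sequence $0\to M\to N^0\to\dots\to N^{t-1}\to N\to0$ gives
\begin{equation}\label{depth}
\dep M\geq\min\{\dep N^0,\dots,\dep N^{t-1},\ t+\dep N\}.
\end{equation}
Every standard module has a finite coresolution by tilting modules, so
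$$d(A):=\min_\la\dep\Delta(\la)=\dep T.$$
If $\dep A\geq1$, then every projective-injective module lies in $\add Q$, and $\dep A$ is the dominant dimension of $A$.

\begin{lem}\label{compare}
Suppose that $t=\dep M\geq1$. For every $X$, the map $\Ext^j_A(X,M)\to\Ext^j_B(fX,fM)$ is bijective for $j<t-1$. If $t<\infty$, then for $j=t-1$ it is injective for every $X$, and it is not surjective for $X=A$.
\end{lem}

\begin{proof}
Let $I^\bullet$ be the minimal injective resolution of $M$. For $j<t$ the socle of $I^j$ has no summand in $\cS$. Hence $fI^j$ is injective and $\Hom_A(X,I^j)=\Hom_B(fX,fI^j)$. This settles the case $t=\infty$.

Otherwise let $Z=\ker(I^{t-1}\to I^t)$, and let $Z'/Z$ be the largest submodule of $I^{t-1}/Z$ lying in $\cS$. It is non-zero by the definition of $t$. The groups $\Ext^j_A(X,M)$ with $j\leq t-1$ are the cohomology of
$$\Hom_A(X,I^0)\to\dots\to\Hom_A(X,I^{t-2})\to\Hom_A(X,Z).$$
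The groups over $B$ are obtained by replacing the last term with $\Hom_B(fX,fZ)=\Hom_A(X,Z')$. The claims follow.
\end{proof}

The next result is essentially contained in \cite{FK11} and \cite{FHK21}. We give a proof that needs no prior bound on the dominant dimension.

\begin{prop}\label{double}
\begin{enumerate}
\item We have $\dep A=2d(A)$.
\item Let $(A_1,Q_1)$ be a second pair as above. If there is a $\Bbbk$-linear triangle equivalence $D^b(A)\to D^b(A_1)$ taking $Q$ to $Q_1$, then $d(A)=d(A_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $A$ is basic and that $\cS\neq0$. Let $A'$ be the Ringel dual and let $\Phi={\rm R}\Hom_A(T,-)$ be the associated derived equivalence. The self-duality of the summands of $T$ gives $A'$ a duality fixing the simple modules. The module $Q'=\Phi Q$ is projective and tilting, hence self-dual. It therefore defines a subcategory $\cS'$ and a number $d'=d(A')$.

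The module $T'=\Phi(A^\du)$ is the full tilting module of $A'$. Put $\Phi'={\rm R}\Hom_{A'}(T',-)$. Then $\Phi'\Phi={\rm R}\Hom_A(A^\du,-)$ is the inverse $\nu^{-1}$ of the Serre functor. Also $\Phi'Q'\cong Q$, so the roles of $A$ and $A'$ are symmetric.

Write $d=d(A)$. By duality, $d$ is the least $j$ such that $H^j\Phi$ is non-zero on $\cS$; in particular it is finite. We obtain left exact functors
$$U=H^d\Phi:\cS\to\cS',\qquad U'=H^{d'}\Phi':\cS'\to\cS.$$
Suppose that $UM\neq0$, and let $L'$ be a simple submodule of $UM$. The non-zero map $L'[-d]\to\Phi M$ gives a non-zero map $\Phi^{-1}L'\to M[d]$. Hence $H^{-j}\Phi^{-1}L'\neq0$ for some $j\leq d$. This space is dual to $\Ext^j_{A'}(L',T')$, so $d'\leq j\leq d$. By symmetry, $d'=j=d$. Duality now gives $U'L'\neq0$, and so $U'UM\neq0$.

Iterating this, we find that $(U'U)^kM\neq0$ for all $k$. Write $\low X$ for the lowest degree in which a complex $X$ has cohomology. We conclude that
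$$\low\nu^{-k}X\geq\low X+2dk$$
for all $X\neq0$ with cohomology in $\cS$, with equality for all $k$ when $X=M$.

Taking $k=1$ and using $\Ext^j_A(A^\du,L)\cong\Ext^j_A(L,A)$ for simple $L$ proves (1). Moreover, $2d$ is the minimum of $\liminf_k(\low\nu^{-k}X)/k$ over all $X\neq0$ with ${\rm R}\Hom_A(Q,X)=0$. A derived equivalence commutes with Serre functors and changes $\low$ by a bounded amount. This proves (2).
\end{proof}

\section{Combinatorics}

\subsection{Multipartitions and contents}
We identify a multipartition $\la=(\la^{(1)},\dots,\la^{(\ell)})$ with its set of nodes $(r,c,l)$, where $1\leq c\leq\la^{(l)}_r$. The {\sf residue} of $(r,c,l)$ is $\kappa_l+c-r\in I$. The {\sf content} of $\la$ is $\beta=\sum b_i\alpha_i$, where $b_i$ counts the nodes of residue $i$. We put $|\beta|=\sum b_i$ and $\supp\beta=\{i:b_i\neq0\}$, and we compare contents coefficientwise.

Here the $\alpha_i$ are the simple roots of type $A^{(1)}_{e-1}$ or $A_\infty$, and $(\Lambda_i,\alpha_j)=\delta_{ij}$. The form on the root lattice is positive semidefinite. Its radical is spanned by $\delta=\sum_i\alpha_i$ if $e<\infty$, and is zero otherwise. One computes $\beta^+$ by replacing $\beta$ with $\beta+k\alpha_i$ for as long as some $k=(\Lambda-\beta,\alpha_i)$ is negative.

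\begin{lem}\label{small}
If $\supp\beta\subseteq J$ and $|\beta|\leq s_J$, then at most one multipartition has content $\beta$.
\end{lem}

\begin{proof}
We have $\supp\beta\neq I$, since otherwise $e\leq|\beta|\leq e-2$. So $\supp\beta$ is a disjoint union of maximal intervals. Each has at most $s_J$ elements, and therefore contains $\kappa_l$ for at most one $l$. The residues of a non-empty component $\la^{(l)}$ form an interval containing $\kappa_l$. Hence $\beta$ determines the number of nodes on every diagonal of every component.
\end{proof}

\subsection{Loadings and tableaux}
The following notions are from \cite{Web17}. A {\sf weighting} is a vector $\theta\in\mathbb R^\ell$ with $\theta_l-\theta_{l'}\notin\ZZ$ for $l\neq l'$. Put $x(r,c,l)=\theta_l+r-c$, and let $x(\la)$ be the sum of $x$ over the nodes of $\la$. We write $\la\unrhd\mu$ if some residue-preserving bijection $\la\to\mu$ does not decrease $x$ at any node. The multiset of values of $x$ determines a multipartition, so $\la\rhd\mu$ implies $x(\la)<x(\mu)$.

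A {\sf loading} $\bc$ is a finite set of points of $\mathbb R$, each labelled by a residue. Every point has a {\sf ghost} one unit to its left. We require the points, the ghosts and the $\theta_l$ to be distinct. Two loadings are {\sf equivalent} if one can be deformed into the other through loadings. The loading $\bi_\la$ has, for each node $(r,c,l)$ of $\la$, a point with the same residue at $x(r,c,l)+(r+c)\epsilon$, where $\epsilon>0$ is sufficiently small.

A {\sf tableau} of shape $\la$ and weight $\bc$ is a residue-preserving bijection $S:\la\to\bc$ such that
\begin{equation}\label{tab}
S(1,1,l)>\theta_l,\qquad S(r+1,c,l)>S(r,c,l)+1,\qquad S(r,c+1,l)>S(r,c,l)-1
\end{equation}
whenever these nodes exist. We denote the set of such tableaux by $\Tab(\la,\bc)$. The inequalities give $S(r,c,l)>x(r,c,l)$. In particular, $\Tab(\la,\bi_\mu)$ is empty unless $\la\unrhd\mu$.

\section{The diagrammatic Cherednik algebras}

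\subsection{Definition and standard modules}
A {\sf diagram} from a loading $\bd$ to a loading $\bc$ consists of strands in $\mathbb R\times[0,1]$ joining points of $\bd$ to points of $\bc$ with the same residue. Strands may carry dots. Each strand is accompanied by its ghost, and there is a vertical red line at each $\theta_l$. Diagrams are composed by stacking, and are taken modulo isotopy and the local relations of \cite[Section 4]{Web17}. We will not need the explicit form of these relations. One also sets to zero every {\sf unsteady} loading, meaning one which is equivalent to loadings having a point arbitrarily far to the left.

The result is a $\Bbbk$-linear category in which equivalent loadings are isomorphic. Taking one loading of content $\beta$ from each equivalence class gives the algebra $\cA_\beta$, and we put $\cA_n=\bigoplus_{|\beta|=n}\cA_\beta$. A module $M$ has a weight space $M(\bc)=\Hom(P(\bc),M)$ for every loading $\bc$, where $P(\bc)$ is projective. Turning diagrams upside down defines an anti-involution $*$, and hence a duality $\du$.

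For $S\in\Tab(\la,\bc)$, let $B_S$ be any dotless diagram from $\bi_\la$ to $\bc$ which traces out $S$ and in which no two curves (strands, ghosts or red lines) cross twice.

Write $\bc\cdot\bd$ for the union of $\bc$ with a translate of $\bd$ lying far to the right of $\bc$ and of the red lines. Adding vertical strands makes $\bc\mapsto\bc\cdot\bd$ a functor. We define $(E_\bd M)(\bc)=M(\bc\cdot\bd)$. The functor $E_\bd$ is exact and commutes with $\du$. Its left adjoint $F_\bd$ satisfies $F_\bd P(\bc)=P(\bc\cdot\bd)$. If $\bd$ is one point of residue $i$, we write $E_i$ and $F_i$. Let $\Bbbk$ also denote the simple $\cA_0$-module, and set
$$Q_\beta=\bigoplus_{\alpha_{i_1}+\dots+\alpha_{i_n}=\beta}F_{i_n}\cdots F_{i_1}\Bbbk.$$

We use the following known results. For (1) and (2), see \cite[Section 4]{Web17} and \cite[Section 6]{Bow22}. Part (3) is contained in \cite[Theorem 3.1]{Web19}. The equivalences in (4) are the change-of-charge functors of \cite[Section 5]{Web17}. They commute with the $F_i$ by \cite[Proposition 3.4]{Web19}, and therefore preserve $Q_\beta$.

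\begin{thm}\label{known}
\begin{enumerate}
\item For any choice of the diagrams $B_S$, the products $B_SB_U^*$ with $S\in\Tab(\la,\bc)$, $U\in\Tab(\la,\bd)$ and $\la$ arbitrary form a basis of $P(\bd)(\bc)$. This basis is cellular for $\unrhd$, and $\cA_\beta$ is split quasi-hereditary with the cell modules as its standard modules.
\item We have $\End(Q_\beta)^{\rm op}\cong\cH_\beta$.
\item The functors $E_i$ and $F_i$ are biadjoint.
\item For any weightings $\theta,\theta'$ there is an equivalence $D^b(\cA^\theta_\beta)\to D^b(\cA^{\theta'}_\beta)$ taking $Q_\beta$ to $Q_\beta$.
\end{enumerate}
\end{thm}

By (1), $\du$ fixes the simple modules. The module $\Delta(\la)$ is the quotient of $P(\bi_\la)$ by the submodule generated by its weight spaces $\bi_\nu$ with $\nu\rhd\la$. The $B_S$ with $S\in\Tab(\la,\bc)$ give a basis of $\Delta(\la)(\bc)$.

By (3), $F_i$ is exact and commutes with $\du$. So $Q_\beta$ is self-dual, and Section 2 applies to the Schur functor $f=\Hom(Q_\beta,-)$. We write $d(\beta)=d(\cA_\beta)$. In view of Lemma \ref{compare} and Proposition \ref{double}(1), Theorem A follows once we prove that
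\begin{equation}\label{goal}
d(\beta)=s(\beta)+1.
\end{equation}

\begin{lem}\label{criterion}
Let $v_j\in M(\bi_{\mu_j})$ for $1\leq j\leq p$. Suppose that for every $\bc$ the vectors $B_Sv_j$, with $1\leq j\leq p$ and $S\in\Tab(\mu_j,\bc)$, form a basis of $M(\bc)$. Then $M$ has a filtration with sections $\Delta(\mu_1),\dots,\Delta(\mu_p)$.
\end{lem}

\begin{proof}
Renumber so that $\mu_j\rhd\mu_k$ implies $j<k$, and let $M_k$ be generated by $v_1,\dots,v_k$. If $\nu\rhd\mu_k$, then $M(\bi_\nu)$ is spanned by vectors $B_Sv_j$ with $\mu_j\unrhd\nu$, so it lies in $M_{k-1}$. Hence $M_k/M_{k-1}$ is a quotient of $\Delta(\mu_k)$. Comparing dimensions shows that none of these quotients is proper.
\end{proof}

\subsection{Induction and restriction}
For $\mu\subseteq\la$, let $\Tab(\la/\mu,\bd)$ be the set of residue-preserving bijections $\la\setminus\mu\to\bd$ satisfying the last two inequalities in \eqref{tab}.

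\begin{lem}\label{branch}
The functors $E_\bd$ and $F_\bd$ preserve $\Delta$-filtered modules and short exact sequences of such modules. Moreover,
$$(E_\bd\Delta(\la):\Delta(\mu))=(F_\bd\Delta(\mu):\Delta(\la))=|\Tab(\la/\mu,\bd)|.$$
\end{lem}

\begin{proof}
An element of $\Tab(\la,\bc\cdot\bd)$ is the same as a union $S\cup U$ with $S\in\Tab(\mu,\bc)$ and $U\in\Tab(\la/\mu,\bd)$ for some $\mu$. We may choose
\begin{equation}\label{factor1}
B_{S\cup U}=(B_S\cdot1_\bd)\,C_U,
\end{equation}
where $C_U$ is the straight-line diagram from $\bi_\la$ to $\bi_\mu\cdot\bd$ determined by $U$. Lemma \ref{criterion}, applied to the vectors $C_U$, gives the claims about $E_\bd$.

Dually, $E_\bd\nabla(\la)$ has a costandard filtration. For $\Delta$-filtered $N$ it follows that
$$\Hom({\rm L}F_\bd N,\nabla(\la)[j])=\Ext^j(N,E_\bd\nabla(\la))=0\qquad(j\neq0).$$
Injective modules have costandard filtrations, so ${\rm L}F_\bd N$ is concentrated in degree zero. The case $j=1$ then shows that $F_\bd N$ is $\Delta$-filtered, and the case $j=0$ of the adjunction gives the multiplicities.
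\end{proof}

Thus $F_i$ and $E_i$ act on the classes $[\Delta(\la)]$ by adding and removing nodes of residue $i$. This is the Fock space representation. In content $\beta$ it satisfies
\begin{equation}\label{fock}
[E_i][F_j]-[F_j][E_i]=\delta_{ij}(\Lambda-\beta,\alpha_i).
\end{equation}
We will use the fact that a projective module is determined by its class, and likewise a tilting module.

\begin{lem}\label{EF}
We have $\dep F_iM\geq\dep M$ and $\dep E_iM\geq\dep M$ for every module $M$.
\end{lem}

\begin{proof}
Both functors are exact, so it suffices to show that they preserve the additive closure of the $Q_\beta$. This is clear for $F_i$. The module $E_iQ_\beta$ is projective by biadjointness. By \eqref{fock}, its class is an integer combination of classes $[F_{i_{n-1}}\cdots F_{i_1}\Bbbk]$. Hence it lies in $\add Q_{\beta-\alpha_i}$.
\end{proof}

\section{Faithfulness in level one}

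We need the Hemmer--Nakano bound for all $e$ and $\Bbbk$, including pairs for which there is no $q$-Schur algebra. We therefore prove it directly.

\begin{prop}\label{levelone}
If $\ell=1$ and $e<\infty$, then $d(\cA_n)\geq e-1$ for all $n$.
\end{prop}

\begin{proof}
We may take $\kappa_1=0$. Fix $k$ points in an interval of length less than $1$, and let $G_k$ be the sum of the functors $F_\bd$ over all labellings $\bd$ of these points. By \eqref{tab}, a skew shape can be filled with these points only if it is a horizontal strip, and then all $k!$ fillings are allowed. Identify $[\Delta(\la)]$ with the Schur function of $\la$. By Lemma \ref{branch} and Pieri's rule, $G_k$ acts on classes as multiplication by $k!\,h_k$, where $h_k$ is the complete symmetric function. In particular $G_k\Bbbk\cong\Delta(k)^{\oplus k!}$.

For a composition $\mu=(\mu_1,\dots,\mu_r)$ with positive parts, put $M(\mu)=G_{\mu_r}\cdots G_{\mu_1}\Bbbk$. This module is projective, so its isomorphism class does not depend on the order of the parts. If $\mu$ is a partition, then Young's rule shows that $\Delta(\mu)$ occurs in $M(\mu)$, and that every other section $\Delta(\nu)$ has $x(\nu)<x(\mu)$. So the projective cover of $\Delta(\mu)$ is a summand of $M(\mu)$.

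Put $d=d(\cA_n)$. We claim that for every composition $\mu$ of $n$,
\begin{equation}\label{claim}
\dep M(\mu)\geq d+e-1.
\end{equation}
By Proposition \ref{double}(1), this gives $2d\geq d+e-1$, which is the desired result.

We prove \eqref{claim} by downward induction on the number of parts. If all parts equal $1$, then $M(\mu)=\bigoplus_{|\beta|=n}Q_\beta$ has infinite depth. Otherwise reorder so that $k=\mu_1>1$, and put $G=G_{\mu_r}\cdots G_{\mu_2}$. It suffices to bound the depth of $G\Delta(k)$. If $e\nmid k$, then $\Delta(k)=F_{k-1}\Delta(k-1)$ is a summand of $M(k-1,1)$, and the inductive hypothesis applies.

Suppose that $e\mid k$, and let $0\leq j\leq e-2$. For $0\leq i\leq j$, the addable nodes of the hook $(k-j-1,1^i)$ have residues $-j-1$, $-i-1$ and possibly $0$. These are distinct modulo $e$, except that the first two agree when $i=j$. Hence $C^j=F_{-j-1}\cdots F_{-2}F_{-1}\Delta(k-j-1)$ fits into an exact sequence
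$$0\to\Delta(k-j,1^j)\to C^j\to\Delta(k-j-1,1^{j+1})\to0.$$
Applying $G$ and splicing, we obtain by Lemma \ref{branch} an exact sequence
$$0\to G\Delta(k)\to GC^0\to\dots\to GC^{e-2}\to N\to0$$
in which $N$ is $\Delta$-filtered. Thus $\dep N\geq d$. Each $C^j$ is a summand of $M(k-j-1,1^{j+1})$, so $\dep GC^j\geq d+e-1$ by induction. Now \eqref{depth} gives \eqref{claim}.
\end{proof}

\section{Faithfulness for separated weightings}

Fix $N\geq1$. In this section all multipartitions and loadings have size at most $N$, and the weighting is {\sf separated}, meaning that $\theta_{l+1}-\theta_l>4N+4$ for all $l$.

\subsection{A product of modules}
Let $\ell\geq2$. After a translation we have $\theta_1<-2N-2$ and $\theta_2>2N+2$. Let $\cA'$ be the level one algebra defined by the first red line, and $\cA''$ the level $\ell-1$ algebra defined by the others. Write $\la=(\la',\la'')$ accordingly.

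By shrinking long gaps to length $2$, we can move loadings and diagrams for $\cA'$ into $(-\infty,-1)$, and those for $\cA''$ into $(1,\infty)$. We can then place them side by side, and we write $\bc'|\bc''$ for the resulting loading. Note that $\bi_\la=\bi_{\la'}|\bi_{\la''}$. Note also that in any tableau of shape $\la$, all entries of $\la''$ are greater than $1$.

The condition $|\la'|>a$ defines an upper set for $\unrhd$. Let $\cJ_a$ be the ideal spanned by the cellular basis elements of these shapes. A tableau of weight $\bc'|\bc''$ with $|\la'|\leq|\bc'|$ is just a pair of tableaux of weights $\bc'$ and $\bc''$. So if $|\bc'|=a$ and one of $\bc',\bc''$ is unsteady, then the identity of $\bc'|\bc''$ lies in $\cJ_a$. The other relations are local. Hence juxtaposition defines a functor $\cA'_a\otimes\cA''_b\to\cA_{a+b}/\cJ_a$. For an $\cA'_a$-module $X$ and an $\cA''_b$-module $Y$, we set
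$$X\circ Y=(\cA_{a+b}/\cJ_a)\otimes_{\cA'_a\otimes\cA''_b}(X\otimes Y).$$
In particular, $P(\bc')\circ P(\bc'')=P(\bc'|\bc'')/\cJ_aP(\bc'|\bc'')$.

\begin{prop}\label{product}
\begin{enumerate}
\item The product $\circ$ is exact in each variable, and $\Delta(\la')\circ\Delta(\la'')\cong\Delta(\la)$.
\item We have $(\Bbbk\circ Y)^\du\cong\Bbbk\circ Y^\du$.
\item If $X$ and $Y$ are projective and $a+b<N$, then there is an exact sequence
$$0\to(F_iX)\circ Y\to F_i(X\circ Y)\to X\circ(F_iY)\to0,$$
provided that $X$ and $Y$ are direct sums of modules of the form $P(\bc)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\bc$ be a loading of size $a+b$. For each decomposition $\bc=\bc'\sqcup\bc''$ with $|\bc'|=a$, let $D_{\bc',\bc''}$ be the straight-line diagram from $\bc'|\bc''$ to $\bc$. Each of its crossings involves one curve belonging to $\cA'$ and one belonging to $\cA''$. The conditions \eqref{tab} concern one component at a time. So a tableau $S$ of weight $\bc$ with $|\la'|=a$ amounts to such a decomposition together with tableaux $S',S''$ of weights $\bc',\bc''$. We may choose
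\begin{equation}\label{factor2}
B_S=D_{\bc',\bc''}\,(B_{S'}|B_{S''}),
\end{equation}
because no two curves cross twice in this product.

The diagrams $D_{\bc',\bc''}$ define a natural map
$$\bigoplus_{\bc=\bc'\sqcup\bc''}X(\bc')\otimes Y(\bc'')\longrightarrow(X\circ Y)(\bc).$$
For $X=P(\bd')$ and $Y=P(\bd'')$ it sends a basis to a basis, by \eqref{factor2} and Theorem \ref{known}(1). Both sides are right exact in each variable, so the map is always bijective. This proves exactness. For standard $X$ and $Y$ it also shows that Lemma \ref{criterion} applies to the product of their generators, which proves the second claim.

(2) For $a=0$, the functor $\cA''_b\to\cA_b/\cJ_0$ is fully faithful by (1). Every loading not contained in $(1,\infty)$ is zero in the target. So this functor is an equivalence, and it commutes with $*$.

(3) We may take $X=P(\bc')$ and $Y=P(\bc'')$. The module $Z=F_i(X\circ Y)$ is generated by a vector $z$ of weight $\bc=(\bc'|\bc'')\cdot i$. Here $z$ is the image of the generator of $X\circ Y$ under the unit $X\circ Y\to E_iZ$. By (1) and Lemma \ref{branch}, $Z$ is $\Delta$-filtered and
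$$[Z]=[(F_iX)\circ Y]+[X\circ(F_iY)].$$
The first term accounts for the sections with $|\la'|=a+1$, and the second for those with $|\la'|=a$. So the two terms are the classes of $\cJ_aZ$ and $Z/\cJ_aZ$, and $\cJ_{a+1}Z=0$. Now $Z/\cJ_aZ$ is a quotient of $P(\bc)/\cJ_aP(\bc)=X\circ(F_iY)$. These modules have the same class, so they are isomorphic.

The submodule $\cJ_aZ$ is generated by the vectors $B_S^*z$, where $S$ has weight $\bc$ and its shape satisfies $|\la'|>a$. Let $S^-$ be obtained from $S$ by deleting the rightmost point of $\bc$. If the first component of $S^-$ has more than $a$ nodes, choose $B_S$ as in \eqref{factor1}. Then $B_S^*z=0$, because $B_{S^-}^*\in\cJ_a$ annihilates $X\circ Y$.

For all other $S$, the first component is filled by $\bc'$ and the rightmost point of $\bc$. For these we choose $B_S$ as in \eqref{factor2}. The left factor is then a fixed diagram $D$ from $(\bc'\cdot i)|\bc''$ to $\bc$, and $D\in\cJ_a$. Hence $\cJ_aZ$ is generated by $D^*z$. It is annihilated by $\cJ_{a+1}$, so it is a quotient of $(F_iX)\circ Y$. Again the classes agree, and the two modules are isomorphic.
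\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower}
Let $\theta$ be separated and $|\beta|\leq N$. If $\supp\beta\subseteq J$, then $d(\beta)\geq s_J+1$.
\end{prop}

\begin{proof}
Put $d=s_J+1$. Suppose first that $|\beta|<d$. By Lemma \ref{small}, $\cA_\beta$ has only one simple module. By Lemma \ref{branch}, $Q_\beta\neq0$. So
\begin{equation}\label{trivial}
\text{every $\cA_\beta$-module has infinite depth if $\supp\beta\subseteq J$ and $|\beta|<d$.}
\end{equation}
We may therefore assume that $d<\infty$. We use induction on $\ell$. If $\ell=1$, then $d=e-1$ and Proposition \ref{levelone} applies.

Let $\ell\geq2$ and put $F=\bigoplus_{i\in J}F_i$. For $a+b\leq N$, define $X_{a,b}=(F^a\Bbbk)\circ(F^b\Bbbk)$. For $a+b<N$, Proposition \ref{product}(3) and its dual give exact sequences
\begin{gather}
0\to X_{a+1,b}\to FX_{a,b}\to X_{a,b+1}\to0,\label{seq1}\\
0\to X_{a,b+1}^\du\to FX_{a,b}^\du\to X_{a+1,b}^\du\to0.\label{seq2}
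\end{gather}

We first show that $\dep X_{a,b}^\du\geq d-a$, by induction on $b$. For $b=0$ this follows from \eqref{trivial} if $a<d$, and there is nothing to prove if $a\geq d$. For the inductive step, \eqref{seq2}, \eqref{depth} and Lemma \ref{EF} give
$$\dep X_{a,b+1}^\du\geq\min\{d-a,\ 1+(d-a-1)\}=d-a.$$

By Proposition \ref{product}(2), the module $X_{0,b}$ is self-dual. Hence $\dep X_{0,b}\geq d$. Induction on $a$, using \eqref{seq1}, now gives $\dep X_{a,b}\geq d$ for all $a$ and $b$.

Finally, let $\la$ have content $\beta$, and put $a=|\la'|$ and $b=|\la''|$. Deleting entries of $\kappa$ cannot decrease $s_J$. By induction on the level, the first $d$ terms of the minimal injective resolutions of $\Delta(\la')$ and $\Delta(\la'')$ lie in $\add F^a\Bbbk$ and $\add F^b\Bbbk$, respectively. By Proposition \ref{product}(1), the total complex of their product is a coresolution of $\Delta(\la)$. Its first $d$ terms lie in $\add X_{a,b}$. So $\dep\Delta(\la)\geq d$ by \eqref{depth}.
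\end{proof}

\section{The exact degree of faithfulness}

From now on the weighting is arbitrary. We first compare different blocks, and then exhibit small blocks in which faithfulness fails.

\begin{prop}\label{monotone}
We have $d(\beta)=d(\beta^+)$. Moreover, $d(\beta^+)\leq d(\gamma)$ for every content $\gamma\leq\beta^+$.
\end{prop}

\begin{proof}
Let $\gamma$ be any content, and let $T$ be the full tilting module of $\cA_\gamma$. Suppose that $0\leq r\leq k=(\Lambda-\gamma,\alpha_i)$. The $\mathfrak{sl}_2$-relation \eqref{fock} gives
$$[E_i^rF_i^rT]=\sum_{j=0}^r\binom{k}{r-j}\Big(\frac{r!}{j!}\Big)^2[F_i^jE_i^jT].$$
All the modules here are tilting, all the coefficients are non-negative, and the coefficient for $j=0$ is positive. So $T$ is a summand of $E_i^rF_i^rT$. In particular $\gamma+r\alpha_i$ is a content, and Lemma \ref{EF} gives
\begin{equation}\label{step}
d(\gamma)=\dep T\geq\dep F_i^rT\geq d(\gamma+r\alpha_i).
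\end{equation}
If $k\leq0$, then exchanging $E_i$ and $F_i$ gives $d(\gamma)\geq d(\gamma+k\alpha_i)$ in the same way. So $d$ is constant on Weyl group orbits, which is the first claim.

Now let $\gamma<\beta^+$ and put $\eta=\beta^+-\gamma$. In the equality
$$(\Lambda-\gamma,\eta)=(\Lambda-\beta^+,\eta)+(\eta,\eta)$$
both terms on the right are non-negative. The second vanishes only if $\eta$ is a multiple of $\delta$, and then the first is positive. So $(\Lambda-\gamma,\alpha_i)>0$ for some $i\in\supp\eta$. By \eqref{step} we have $d(\gamma)\geq d(\gamma+\alpha_i)$, and we conclude by induction on $|\eta|$.
\end{proof}

\begin{prop}\label{upper}
Suppose that $s=s_J<\infty$. Then there is a content $\gamma$, which is a sum of at most $s+2$ distinct simple roots indexed by $J$, such that $d(\gamma)\leq s+1$.
\end{prop}

\begin{proof}
Suppose first that $s=0$. Then either $\kappa_l=\kappa_{l'}\in J$ for some $l\neq l'$, or $e=2$ and $J=I$. In the first case, let $\la$ and $\mu$ consist of one node, in components $l$ and $l'$ respectively. In the second case, let them be $(2)$ and $(1^2)$, placed in the first component. Let $\gamma$ be their common content.

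The $\cH_\gamma$-modules $f\Delta(\la)$ and $f\Delta(\mu)$ are one-dimensional and have the same residue sequence. All dots and crossings act on them by zero, so they are isomorphic. However, at least one of $\Hom(\Delta(\la),\Delta(\mu))$ and $\Hom(\Delta(\mu),\Delta(\la))$ is zero. By Lemma \ref{compare}, $d(\gamma)\leq1$.

Now let $s\geq1$. If $\ell=1$, then $J=I$ and $s=e-2$. We take $\gamma=\delta$ and $l=1$. The partitions of content $\gamma$ are the $s+2$ hooks of size $e$.

If $\ell\geq2$, then the minimum defining $s$ is attained by an interval $\kappa_l,\dots,\kappa_l+s=\kappa_{l'}$ in $J$. Indeed, when $J=I$ and $e<\infty$, we have $e\geq3$, and two entries of $\kappa$ are at distance at most $\lfloor e/2\rfloor\leq e-2$. This interval is not all of $I$, and by minimality it contains no further entry of $\kappa$. Let $\gamma$ be the sum of its simple roots. A multipartition of content $\gamma$ consists of a row in component $l$ and a column in component $l'$, of total size $s+1$. Again there are $s+2$ of them.

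In both cases, consider the summand $P=\cdots F_{\kappa_l+1}F_{\kappa_l}\Bbbk$ of $Q_\gamma$. It has two standard sections. Its residues are distinct, so its endomorphism algebra in $\cH_\gamma$ is generated by commuting nilpotent dots. Thus $P$ is indecomposable, and $\cA_\gamma$ is not semisimple. Since $\cA_\gamma$ has finite global dimension, it is not self-injective. So $fL=0$ for some simple module $L$.

The poset has $s+2$ elements, so the full tilting module $T$ has projective dimension at most $s+1$. As $T$ generates the derived category, $\Ext^j(L,T)\cong\Ext^j(T,L)$ is non-zero for some $j\leq s+1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We must prove \eqref{goal}. Put $J=\supp\beta^+$. If $s_J<\infty$, then the content $\gamma$ of Proposition \ref{upper} satisfies $\gamma\leq\beta^+$. Hence, by Proposition \ref{monotone},
$$d(\beta)=d(\beta^+)\leq s_J+1.$$
For a separated weighting with $N\geq|\beta^+|$, Proposition \ref{lower} gives $d(\beta^+)\geq s_J+1$. Finally, $d(\beta)$ is independent of the weighting, by Theorem \ref{known}(4) and Proposition \ref{double}(2). This last step is our only use of Theorem \ref{known}(4).
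\end{proof}

\begin{cor}
The algebra $\cA_n$ is an $(s_I-1)$-faithful cover of $\bigoplus_{|\beta|=n}\cH_\beta$ for every $n$. It is not $s_I$-faithful if $n\geq s_I+2$.
\end{cor}

\begin{proof}
The first claim holds because $s(\beta)\geq s_I$ for all $\beta$. For the second, start with the content given by Proposition \ref{upper} for $J=I$. Every content $\gamma$ satisfies $\sum_i(\Lambda-\gamma,\alpha_i)=\ell>0$. So by \eqref{step} we can add simple roots one at a time, without increasing $d$, until we reach size $n$.
\end{proof}

\begin{cor}\label{HN}
If $s(\beta)\geq2$, then $f$ is an equivalence of exact categories from the $\Delta$-filtered $\cA_\beta$-modules to the $\cH_\beta$-modules filtered by the cell modules $f\Delta(\la)$. Multiplicities in a cell filtration are then independent of the filtration. This applies to every $\beta$ if $e\geq4$ and $\kappa_l-\kappa_{l'}\notin\{0,\pm1\}$ for all $l\neq l'$.
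\end{cor}

\begin{proof}
The cover is $1$-faithful by Theorem A, so \cite[Proposition 4.41]{Rou08} gives the equivalence. Multiplicities in a $\Delta$-filtration are well defined.
\end{proof}

\section{The Khovanov arc algebras}

Let $0\leq m\leq n$. A {\sf weight} is a sequence of $m$ symbols $\wedge$ and $n$ symbols $\vee$. We write $|\la|$ for the number of pairs in $\la$ consisting of a $\vee$ and a $\wedge$ to its right, and we put $\varnothing=\wedge^m\vee^n$. We recall the following facts from \cite[Sections 3, 4 and 6]{BS10}; they are collected in \cite[Sections 4 and 6]{BDDHMS}.

The algebra $K^m_n$ and its Schur functor satisfy the hypotheses of Section 2, with $B=H^m_n$. The module $\Delta(\varnothing)$ is projective and $\Delta(\vee^n\wedge^m)$ is simple. We have $fL(\varnothing)=0$ if $m\geq1$, while $K^0_n=H^0_n=\Bbbk$.

For $m\geq1$ and $1\leq i<m+n$ there is an exact functor $G_i$ from $K^{m-1}_{n-1}$-modules to $K^m_n$-modules, with a biadjoint $G_i^*$. Both preserve the modules killed by $f$. Let $\la^+$ and $\la^-$ be obtained from a weight $\la'$ by inserting $\vee\wedge$ and $\wedge\vee$, respectively, in positions $i,i+1$. Then
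$$G_i^*\Delta(\la^\pm)=\Delta(\la'),\qquad G_i^*L(\la^+)=L(\la'),$$
and $G_i^*$ kills all other standard and simple modules. There is an exact sequence
\begin{equation}\label{arc}
0\to\Delta(\la^-)\to G_i\Delta(\la')\to\Delta(\la^+)\to0.
\end{equation}

\begin{lem}\label{recursion}
For $m\geq1$ we have
$$\dep\Delta(\la)=\min\big\{2mn-|\la|,\ \min_i\dep G_i^*\Delta(\la)\big\}.$$
\end{lem}

\begin{proof}
Every $G_i^*$ kills $L=L(\varnothing)$. So \eqref{arc} and biadjointness give, for all $j\in\ZZ$,
$$\Ext^{j}(\Delta(\la^-),L)\cong\Ext^{j+1}(\Delta(\la^+),L),\qquad
\Ext^{j}(L,\Delta(\la^+))\cong\Ext^{j+1}(L,\Delta(\la^-)).$$
Starting from the projective module $\Delta(\varnothing)$, the first isomorphism shows that $\Ext^j(\Delta(\la),L)\neq0$ exactly when $j=|\la|$. We dualise this for the simple module $\Delta(\vee^n\wedge^m)$ and then apply the second isomorphism. It follows that $\Ext^j(L,\Delta(\la))\neq0$ exactly when $j=2mn-|\la|$.

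Since $G_i$ preserves the modules killed by $f$, adjunction gives $\dep G_i^*\Delta(\la)\geq\dep\Delta(\la)$. This proves the inequality $\leq$.

Conversely, put $j=\dep\Delta(\la)$, and choose $\mu$ with $fL(\mu)=0$ and $\Ext^j(L(\mu),\Delta(\la))\neq0$. If $\mu=\varnothing$, then $j=2mn-|\la|$. Otherwise $\mu$ contains $\vee\wedge$ in some positions $i,i+1$. Then $L'=G_i^*L(\mu)$ is simple and $fL'=0$. The counit $G_iL'\to L(\mu)$ is surjective, and its kernel $Z$ is killed by $f$. Hence $\Ext^{j-1}(Z,\Delta(\la))=0$, and $\Ext^j(L(\mu),\Delta(\la))$ embeds in
$$\Ext^j(G_iL',\Delta(\la))\cong\Ext^j(L',G_i^*\Delta(\la)).$$
So $\dep G_i^*\Delta(\la)\leq j$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $c=n-m$. By Lemma \ref{recursion}, $\dep\Delta(\la)$ is the minimum of $2k(k+c)-|\mu|$. Here $\mu$ runs over the weights with $k\geq1$ symbols $\wedge$ that can be obtained from $\la$ by repeatedly deleting adjacent pairs of opposite symbols.

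For $k\geq2$, this number is at least $k(k+c)>2c+2$. For $k=1$ we have $\mu=\vee^u\wedge\vee^{c+1-u}$ with $0\leq u\leq c+1$, and the number is $2c+2-u$. This $\mu$ can be obtained exactly when some $\wedge$ of $\la$ has $u$ more symbols $\vee$ than $\wedge$ to its left.

The largest such $u\leq c+1$ is $\min\{u(\la),c+1\}$. Indeed, as we read $\la$ from the left, the excess of $\vee$ over $\wedge$ changes in steps of $1$ and ends at $c$. If it ever exceeds $c$, then some $\wedge$ lowers it from $c+1$ to $c$. Therefore
$$\dep\Delta(\la)=2c+2-\min\{u(\la),c+1\}=r(\la)+1,$$
and Lemma \ref{compare} completes the proof.
\end{proof}

\begin{thebibliography}{BDD$^+$24}

\bibitem[BDD$^+$24]{BDDHMS} C.~Bowman, M.~De Visscher, A.~Dell'Arciprete, A.~Hazi, R.~Muth and C.~Stroppel, \emph{Faithful covers of Khovanov arc algebras}, arXiv:2411.15788.

\bibitem[Bow22]{Bow22} C.~Bowman, \emph{The many integral graded cellular bases of Hecke algebras of complex reflection groups}, Amer. J. Math. \textbf{144} (2022); arXiv:1702.06579.

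\bibitem[BSp19]{BSp19} C.~Bowman and L.~Speyer, \emph{An analogue of row removal for diagrammatic Cherednik algebras}, Math. Z. \textbf{293} (2019); arXiv:1601.05543.

\bibitem[BK09]{BK09} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem[BS10]{BS10} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra II: Koszulity}, Transform. Groups \textbf{15} (2010).

\bibitem[BS11]{BS11} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal O$}, Represent. Theory \textbf{15} (2011).

\bibitem[DJM98]{DJM98} R.~Dipper, G.~James and A.~Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998).

\bibitem[Don98]{Don98} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

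\bibitem[Don07]{Don07} S.~Donkin, \emph{Tilting modules for algebraic groups and finite dimensional algebras}, in Handbook of tilting theory, Cambridge University Press, 2007.

\bibitem[FHK21]{FHK21} M.~Fang, W.~Hu and S.~Koenig, \emph{On derived equivalences and homological dimensions}, J. Reine Angew. Math. \textbf{770} (2021); arXiv:1607.03513.

\bibitem[FK11]{FK11} M.~Fang and S.~Koenig, \emph{Schur functors and dominant dimension}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1555--1576.

\bibitem[HN04]{HN04} D.~Hemmer and D.~Nakano, \emph{Specht filtrations for Hecke algebras of type A}, J. London Math. Soc. (2) \textbf{69} (2004).

\bibitem[HM15]{HM15} J.~Hu and A.~Mathas, \emph{Quiver Schur algebras for linear quivers}, Proc. London Math. Soc. (3) \textbf{110} (2015).

\bibitem[KN01]{KN01} A.~Kleshchev and D.~Nakano, \emph{On comparing the cohomology of general linear and symmetric groups}, Pacific J. Math. \textbf{201} (2001).

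\bibitem[LNX26]{LNX26} C.-J.~Lai, D.~Nakano and Z.~Xiang, \emph{Quantum wreath products and Schur--Weyl duality III}, arXiv:2611.37580.

\bibitem[Los16]{Los16} I.~Losev, \emph{Proof of Varagnolo--Vasserot conjecture on cyclotomic categories $\mathcal O$}, Selecta Math. \textbf{22} (2016); arXiv:1305.4894.

\bibitem[Rou08]{Rou08} R.~Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. \textbf{8} (2008).

\bibitem[RSVV16]{RSVV16} R.~Rouquier, P.~Shan, M.~Varagnolo and E.~Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. \textbf{204} (2016).

\bibitem[Web17a]{Web17} B.~Webster, \emph{Rouquier's conjecture and diagrammatic algebra}, Forum Math. Sigma \textbf{5} (2017); arXiv:1306.0074.

\bibitem[Web17b]{Web17b} B.~Webster, \emph{Knot invariants and higher representation theory}, Mem. Amer. Math. Soc. \textbf{250} (2017).

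\bibitem[Web19]{Web19} B.~Webster, \emph{Weighted Khovanov--Lauda--Rouquier algebras}, Doc. Math. \textbf{24} (2019); arXiv:1209.2463.

\end{thebibliography}

\end{document}
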